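\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{A pointwise estimate behind Maz'ya's inequality\\
for divergence free $L^1$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} Maz'ya's weighted inequality for the Newtonian potential of an
integrable divergence free field is deduced, in its full range, from a single
pointwise estimate. The estimate follows from the triangle inequality and one
integration by parts.\par
\endgroup

\bigskip\noindent
{\small\it Mathematics Subject Classification (2020)}: 26D10, 42B20, 46E35

\medskip\noindent
{\small\it Key words}: Hardy-type inequality, divergence free fields, Riesz
potential, pointwise estimate

\section{Introduction}

Bourgain and Brezis \cite{BB} found that certain estimates for the equation
$-\Delta{\bf u}={\bf f}$ in $\mathbb{R}^n$, false for general ${\bf f}\in L^1$,
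become true when ${\rm div}\,{\bf f}=0$. Answering a question of Brezis, Maz'ya
proved that one of them is
\begin{equation}\label{hardy}
\int_{\mathbb{R}^n}|D{\bf u}(x)|\,\frac{dx}{|x|}
\le c\int_{\mathbb{R}^n}|{\bf f}(x)|\,dx .
\end{equation}
His result, Theorem 2 in \cite{M}, also contains weighted $L^q$ versions of
(\ref{hardy}) for all $q\in[1,\frac{n}{n-1})$.

\smallskip

The proof in \cite{M} divides $D{\bf u}$ into four parts, the last of which
calls for a further decomposition of ${\rm curl}\,{\bf u}$ and a comparison of
its fluxes through concentric spheres. A much shorter proof is due to Bousquet
and Mironescu \cite{BM}. Their method was carried over to canceling operators
by Bousquet and Van Schaftingen \cite{BV} and to two-weight inequalities in
\cite{Z}, \cite{DP}, and it is the one presented in the lecture notes
\cite{VS}. It rests on cutting the kernel according to the size of $|y|/|x|$
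and estimating the pieces by different means (see Remark 2). The inequality
also follows from the considerably deeper Lorentz space estimates of Hernandez
and Spector \cite{HS} and Stolyarov \cite{Sto}.

\smallskip

The purpose of this note is to show that the kernel need not be cut. By the
Lemma in Section 2, for $0<\theta\le1$ and almost all $x$,
\begin{equation}\label{point}
|x|^\theta\,|D{\bf u}(x)|\le\frac{n}{|S^{n-1}|}
\int_{\mathbb{R}^n}\frac{|y|\,|{\bf f}(y)|}{|x-y|^{n-\theta}}\,dy ,
\end{equation}
and Maz'ya's theorem results from one application of Minkowski's inequality.
To get (\ref{point}), we replace the factor $|x|^\theta$ by $|x-y|^\theta$ under
the integral sign. This weakens the singularity of the kernel so much that the
whole of it can be integrated by parts. Section 3 recalls how the condition
${\rm div}\,{\bf f}=0$ can then be relaxed.

\smallskip

The integration by parts itself, that is, the use of test functions
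$y_i\varphi(y)$, is not new. It is taken from \cite{BM} and
\cite[Lemma 2.2]{BV}. The latter paper lists earlier sources, and applies the
device to a kernel of degree zero in order to prove an $L^\infty$ estimate.
Moving a power weight through an integral operator is an old idea as well: Stein
\cite{St} compares $|x|^\theta$ with $|y|^\theta$ in his treatment of singular
integrals. What appears to be new is the comparison with $|x-y|^\theta$ in the
present problem, and the estimate (\ref{point}) which it gives.

\smallskip

Throughout, $n\ge2$, all integrals are over $\mathbb{R}^n$, and derivatives are
understood in the sense of distributions. We write ${\bf a}\otimes{\bf b}$ for
the matrix $(a_ib_j)$ and $|\cdot|$ for the Euclidean norm of a vector or a
matrix, so that $|{\bf a}\otimes{\bf b}|=|{\bf a}|\,|{\bf b}|$.

\section{Inequality for divergence free fields}

Let $\Gamma$ be the fundamental solution of $-\Delta$ and let ${\bf f}\in L^1$.
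The Jacobi matrix of the potential ${\bf u}=\Gamma*{\bf f}$ is
\begin{equation}\label{rep}
D{\bf u}(x)=-\frac{1}{|S^{n-1}|}\int{\bf f}(y)\otimes\frac{x-y}{|x-y|^n}\,dy .
\end{equation}
Since $|z|^{1-n}\in L^1+L^\infty$, this integral converges absolutely for almost
all $x$. Only (\ref{rep}) will be used, and it serves as the definition of
$D{\bf u}$ if $n=2$ and the logarithmic potential diverges.

\medskip

{\bf Theorem} (Maz'ya \cite[Theorem 2]{M}). {\it Suppose that
$1\le q<\frac{n}{n-1}$. Every vector field ${\bf f}\in L^1$ with
${\rm div}\,{\bf f}=0$ satisfies
\begin{equation}\label{main}
\Bigl(\int|D{\bf u}(x)|^q\,|x|^{n(q-1)-q}\,dx\Bigr)^{1/q}
\le c\int|{\bf f}(y)|\,dy ,
\end{equation}
where $c=c(n,q)$.}

\medskip

{\bf Proof.} The assumption on $q$ means that $0\le n-n/q<1$, so we can fix
$\theta$ with
$$n-n/q<\theta<1 .$$
By (\ref{point}) and Minkowski's inequality, the left-hand side of (\ref{main})
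is at most
$$\frac{n}{|S^{n-1}|}\int J(y)^{1/q}\,|{\bf f}(y)|\,dy,
\qquad
J(y)=|y|^q\int\frac{|x|^{(n-1-\theta)q-n}}{|x-y|^{(n-\theta)q}}\,dx .$$
For $y\ne0$ the last integral converges at $x=0$ because $\theta<n-1$, at $x=y$
because $(n-\theta)q<n$, and at infinity because the integrand is
$O(|x|^{-n-q})$. A rotation and a dilation show that $J(y)$ does not depend on
$y$. Thus (\ref{main}) holds with $c=n\,|S^{n-1}|^{-1}J^{1/q}$, and it only
remains to prove (\ref{point}).

\medskip

{\bf Lemma.} {\it Suppose that ${\bf f}\in L^1$, ${\rm div}\,{\bf f}=0$ and
$0<\theta\le1$. Then $(\ref{point})$ holds at every point $x$ where the integral
$(\ref{rep})$ converges absolutely.}

\medskip

{\bf Proof.} Put ${\bf h}(z)=|z|^{\theta-n}z$, and let $I$ denote the integral
in (\ref{point}). For $t=|x|/|x-y|$ we have
$|t^\theta-1|\le|t-1|\le|y|/|x-y|$, whence
$$\Bigl|\,|x|^\theta\frac{x-y}{|x-y|^n}-{\bf h}(x-y)\Bigr|
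=|t^\theta-1|\,|x-y|^{1+\theta-n}\le\frac{|y|}{|x-y|^{n-\theta}} .$$
Therefore, by (\ref{rep}),
\begin{equation}\label{first}
|S^{n-1}|\,|x|^\theta\,|D{\bf u}(x)|
\le I+\Bigl|\int{\bf f}(y)\otimes{\bf h}(x-y)\,dy\Bigr| .
\end{equation}

We estimate the last term by testing ${\rm div}\,{\bf f}=0$ with
$y_ih_j(x-y)$. To have a smooth test function, replace ${\bf h}$ by
${\bf h}_\varepsilon(z)=r^{\theta-n}z$, where
$r=(|z|^2+\varepsilon^2)^{1/2}$. The symmetric matrix
$$D{\bf h}_\varepsilon(z)
=r^{\theta-n}\Bigl({\rm Id}-(n-\theta)\,\frac{z\otimes z}{r^2}\Bigr)$$
has its eigenvalues between $(1-n)\,r^{\theta-n}$ and $r^{\theta-n}$, so its
operator norm is at most $(n-1)|z|^{\theta-n}$. Since $1+\theta-n\le0$, the
smooth function $\psi(y)=y_i\,h_{\varepsilon,j}(x-y)$ has bounded gradient.
Hence\footnote{Take $\eta\in C_0^\infty$ equal to $1$ near the origin. Since
$|\psi(y)|\le C(1+|y|)$, the gradients of the functions
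$\psi(y)\eta(y/R)\in C_0^\infty$ are bounded uniformly in $R\ge1$. They tend
pointwise to $\nabla\psi$ as $R\to\infty$, and dominated convergence applies.}
$\int{\bf f}\cdot\nabla\psi\,dy=0$ for all $i$ and $j$, that is,
\begin{equation}\label{parts}
\int{\bf f}(y)\otimes{\bf h}_\varepsilon(x-y)\,dy
=\int y\otimes\bigl(D{\bf h}_\varepsilon(x-y)\,{\bf f}(y)\bigr)\,dy .
\end{equation}
The norm of the right-hand side is at most $(n-1)I$. On the left we let
$\varepsilon\to0$ by dominated convergence, using
$|{\bf h}_\varepsilon(z)|\le|z|^{1+\theta-n}\le1+|z|^{1-n}$. Thus the last term
in (\ref{first}) is at most $(n-1)I$, which proves the Lemma and the Theorem.
$\square$

\medskip

{\bf Remark 1.} The parameter $\theta$ is needed only in the plane. For $n\ge3$
the three convergence conditions for $J$ are met by $\theta=1$, whatever
$q\in[1,\frac{n}{n-1})$ may be. In that case (\ref{first}) amounts to the
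triangle inequality $\bigl|\,|x|-|x-y|\,\bigr|\le|y|$.

\medskip

{\bf Remark 2.} For comparison, we recall the method of \cite{BM} in the form it
has in \cite{BV} and \cite{Z}. With $K=\nabla\Gamma$ and a cut-off function
$\rho=\rho(y/|x|)$ supported where $|y|\le|x|/2$, one writes
$$K(x-y)=(1-\rho)\,K(x-y)+\rho\,\bigl(K(x-y)-K(x)\bigr)+\rho\,K(x).$$
The first term is controlled by the size of $K$, the second by the mean value
theorem, and the third by integration by parts. The resulting majorants are then
integrated over their respective regions. The proof above dispenses with $\rho$,
with the frozen kernel $K(x)$, with the mean value estimate and with the
distinction between regions. Both of its terms are bounded by the same integral
$I$.

\section{Extension to fields with nonzero divergence}

The following known result, due to Bousquet and Mironescu \cite{BM}, contains
Propositions 1 and 2 of \cite{M}. Its reduction to the divergence free case was
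observed by Zhang \cite{Z}. We reproduce the reduction to show that nothing
beyond the Lemma is required here either.

\medskip

{\bf Proposition.} {\it Suppose that $1\le q<\frac{n}{n-1}$, that
${\bf f}\in L^1$, and that the field
${\bf g}=\nabla\,{\rm div}\,{\bf u}=\nabla(-\Delta)^{-1}{\rm div}\,{\bf f}$
belongs to $L^1$. Then}
$$\Bigl(\int|D{\bf u}(x)|^q\,|x|^{n(q-1)-q}\,dx\Bigr)^{1/q}
\le c(n,q)\,\bigl(\|{\bf f}\|_{L^1}+\|{\bf g}\|_{L^1}\bigr).$$

{\bf Proof.} Fix $i$, choose $k\ne i$, and let ${\bf e}_i$, ${\bf e}_k$ be the
corresponding coordinate vectors. The field ${\bf f}+{\bf g}$ is divergence
free because ${\rm div}\,{\bf g}=\Delta\,{\rm div}\,{\bf u}=-{\rm div}\,{\bf f}$.
So is $g_i{\bf e}_k-g_k{\bf e}_i$, because ${\bf g}$ is a gradient. Applied to
these two fields, the Theorem gives the required bound for
$\nabla\Gamma*(f_i+g_i)$ and for $\nabla\Gamma*g_i$. Their difference is the
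$i$-th row of $D{\bf u}$. $\square$

\end{document}
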